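# Big pieces of big pieces: a short proof by greedy selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krandel and Schul proved that, in any metric space, an Ahlfors–David regular set with big pieces of big pieces of a family $\mathcal F$ is contained in a regular set with big pieces of $\mathcal F$. We give a short, self-contained proof with explicit constants. The larger set comes from one Vitali-type selection. No dyadic cubes, Whitney decompositions or decay estimates are needed, and bounded and unbounded sets are treated together.

## 1. Introduction

Fix a metric space $(X,d)$ and a number $k>0$. Write $\mu=\mathcal H^k$ for Hausdorff measure, $B(x,r)$ for open balls, and $|A|$ for the diameter of $A$. Throughout, $C\ge1$ and $\theta,\theta'\in(0,1]$.

A closed set $E\subset X$ with more than one point is *$C$-regular* if, for every $x\in E$,
$$
\mu(E\cap B(x,r))\le Cr^k\quad(r>0),\qquad \mu(E\cap B(x,r))\ge r^k/C\quad(0<r<|E|).
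$$
If $x\in E\cap A$, then $A\subset B(x,r)$ for all $r>|A|$. So a $C$-regular set satisfies
$$
\mu(E\cap A)\le C|A|^k\qquad\text{for every }A\subset X. \tag{1}
$$
The set $E$ has *$\theta$-big pieces* of a family $\mathcal F$ if, for all $x\in E$ and $0<r<|E|$, some $G\in\mathcal F$ satisfies
$$
\mu(E\cap G\cap B(x,r))\ge\theta r^k .
$$
The regular sets with big pieces of $\mathcal F$ form the class $\mathrm{BP}(\mathcal F)$. When $\mathrm{BP}$ is iterated, the constants at each level are uniform, as usual. Section 5 matches these normalizations with those of [KS].

**Theorem 1** (Krandel–Schul [KS, Theorem 3.1], here with explicit constants). *Let $\mathcal F$ be a family of subsets of $X$, and let $E\in\mathrm{BP}(\mathrm{BP}(\mathcal F))$. That is, let $E$ be $C$-regular with $\theta$-big pieces of a family $\mathcal S$, where each member of $\mathcal S$ is $C$-regular with $\theta'$-big pieces of $\mathcal F$. Then $E$ is contained in a $C'$-regular set $F\subset X$ with $\theta''$-big pieces of $\mathcal F$, where*
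$$
C'=3\cdot1440^k\,C^4/\theta,\qquad \theta''=1440^{-k}\,C^{-3}\,\theta\theta'.
$$

As observed in [KS], it follows that $\mathrm{BP}^j(\mathcal F)=\mathrm{BP}^2(\mathcal F)$ for all $j\ge2$, up to a change of constants.

**Previous work.** For Lipschitz graphs in $\mathbb R^n$, the stabilization of $\mathrm{BP}^j$ at $j=2$ comes from David and Semmes' theory of uniform rectifiability [DS1, DS2], completed in low codimension by Azzam and Schul [AS]. Bortz, Hoffman, Hofmann, Luna García and Nyström [BHHLN] studied big pieces in metric spaces and showed that coronizations imply $\mathrm{BP}^2$.

To my knowledge, the only previous proof of Theorem 1 is the one in [KS]. For bounded $E$, it uses Christ's dyadic cubes to form an infinite sequence of Whitney decompositions of the part of $E$ not yet covered, and it attaches a set to each Whitney cube. A geometric decay estimate gives both $E\subset F$ and a packing bound. The big pieces are then found along chains of ancestor cubes. Unbounded $E$ requires a second construction, in which bounded solutions are cut to annuli, made regular again and glued.

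**What is new.** The contribution of this paper is a simpler proof. We keep from [KS] the idea of attaching well-separated, localized members of $\mathcal S$ to $E$. But we list all the candidates in advance and select among them greedily. This has three consequences.

* The selected sets are disjoint, and each has a fixed fraction of its mass in $E$. The packing bound therefore takes one line.
* Maximality puts a selected set near every point of $E$ at every scale. This gives lower regularity and big pieces together.
* Candidates are ranked by their diameter divided by their distance to a base point. The selection therefore needs no largest scale, and there is no separate unbounded case.

The proof uses no outside results beyond Zorn's lemma and the fact that $\mu$ is a Borel outer measure.

## 2. A statement without $\mathcal F$

Fix a family $\mathcal S$ of $C$-regular sets. A *patch of radius $t$* is a set $S\cap B(y,t)$ with $y\in S\in\mathcal S$ and $0<t<|S|$. A set $P$ is *$c$-thick* if, for all $x\in P$ and $0<r<|P|$, the set $P\cap B(x,r)$ contains a patch of radius at least $cr$.

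We prove that, after enlarging $E$, big pieces can be replaced by whole patches.

**Theorem 2.** *Let $E$ be $C$-regular with $\theta$-big pieces of $\mathcal S$. Then there is a closed set $F\supset E$ such that*

(a) *$\mu(F\cap B(x,r))\le 3\cdot36^kC^2\theta^{-1}r^k$ for all $x\in X$ and $r>0$;*

(b) *$F$ is $c$-thick, with $c=(\theta/C^3)^{1/k}/1440$.*

*Proof of Theorem 1 from Theorem 2.* Part (a) is upper regularity. Let $x\in F$ and $0<r<|F|$. By (b), $F\cap B(x,r)$ contains a patch $D$ of radius at least $cr$. The hypotheses on $\mathcal S$ give $\mu(D)\ge(cr)^k/C$, and $\mu(D\cap G)\ge\theta'(cr)^k$ for some $G\in\mathcal F$. These are lower regularity and the big pieces condition, with the stated constants. ∎

## 3. Two lemmas

Neither lemma involves the measure. The first is a known localization device. The construction is that of [BHHLN, Lemma 2.2], and a variant appears in [KS, Lemma 3.4].

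**Lemma 3** (localization). *Let $A\subset S\in\mathcal S$ with $0<|A|<\infty$. There is a closed $\frac16$-thick set $P$ with $A\subset P\subset S$ and $\operatorname{dist}(x,A)\le|A|$ for all $x\in P$.*

*Proof.* Put $t_n=2^{-n}|A|$. Let $P$ be the closure of the union of the increasing sets
$$
A_0=A,\qquad A_n=\{x\in S:\operatorname{dist}(x,A_{n-1})<t_n\}\quad(n\ge1).
$$
Then $A\subset P\subset S$. For $x\in P$ and $n\ge1$,
$$
\operatorname{dist}(x,A_{n-1})\le t_n+t_{n+1}+\dots=2t_n .
$$
Taking $n=1$ gives $\operatorname{dist}(x,A)\le|A|$, and hence $|P|\le3t_0$.

Given $x\in P$ and $0<r<|P|$, choose $n\ge1$ with $3t_n<r\le6t_n$. Since $2t_n<r-t_n$, there is $y\in A_{n-1}$ with $d(x,y)<r-t_n$. Then $S\cap B(y,t_n)$ is a patch of radius at least $r/6$ contained in $A_n\cap B(x,r)$. ∎

The second lemma adapts the greedy proof of Vitali's covering lemma with a general weight (compare [Fe, 2.8.4]). We replace disjointness by the separation condition (i), a form of which appears in [KS].

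**Lemma 4** (selection). *Let $o\in X$, and let $\mathcal P$ be a family of sets $P\subset X$ with $0<|P|\le\operatorname{dist}(o,P)$. There is a subfamily $\mathcal Q\subset\mathcal P$ such that*

(i) *$\operatorname{dist}(Q,Q')>\min(|Q|,|Q'|)$ for all distinct $Q,Q'\in\mathcal Q$;*

(ii) *for every $P\in\mathcal P$ there is $Q\in\mathcal Q$ with $\operatorname{dist}(P,Q)\le|P|<6|Q|$.*

*Proof.* Put $w(P)=|P|/\operatorname{dist}(o,P)\in(0,1]$, and let $\mathcal Q_0=\varnothing$. For $n\ge1$, use Zorn's lemma to extend $\mathcal Q_{n-1}$ to a subfamily $\mathcal Q_n$ of $\{P\in\mathcal P:w(P)>2^{-n}\}$ that is maximal subject to (i). Then $\mathcal Q=\bigcup_n\mathcal Q_n$ satisfies (i).

Given $P\in\mathcal P$, choose $n\ge1$ with $2^{-n}<w(P)\le2^{1-n}$. By maximality, some $Q\in\mathcal Q_n$, possibly $P$ itself, has $\operatorname{dist}(P,Q)\le\min(|P|,|Q|)$. Then
$$
w(P)<2w(Q)\qquad\text{and}\qquad \operatorname{dist}(o,P)\le\operatorname{dist}(o,Q)+2|Q|\le3\operatorname{dist}(o,Q).
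$$
Multiplying these inequalities gives $|P|<6|Q|$. ∎

## 4. Proof of Theorem 2

**Construction.** Fix $o\in E$, and put $\delta=(\theta/C)^{1/k}$ and $K=6^kC/\theta$.

Let $z\in E$ and $0<s\le d(z,o)/9$. Since $s<|E|$, there is $S\in\mathcal S$ such that $A=E\cap S\cap B(z,s)$ has $\mu(A)\ge\theta s^k$. We have $|A|\le 2s$, and (1) gives $|A|\ge\delta s$. Let $P=P(z,s)$ be the set obtained from $A$ by Lemma 3. Every point of $P$ is within $3s$ of $z$, so
$$
\delta s\le|P|\le6s\le\operatorname{dist}(o,P). \tag{2}
$$
Applying (1) to $S$ and using $A\subset P\cap E$, we also get
$$
\mu(P)\le C(6s)^k\le K\mu(P\cap E). \tag{3}
$$

By (2), Lemma 4 applies to the family of all the sets $P(z,s)$. Let $\mathcal Q$ be the selected subfamily, and define
$$
F=E\cup\bigcup_{Q\in\mathcal Q}Q .
$$
The members of $\mathcal Q$ are disjoint closed sets, each meeting $E$ in positive measure. Since $E$ has $\sigma$-finite measure, $\mathcal Q$ is countable. By (i),
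$$
\text{a ball of radius $r$ meets at most one $Q\in\mathcal Q$ with $|Q|\ge2r$.} \tag{4}
$$

**$F$ is closed.** Let $x\in\overline F\setminus E$ and $r=\operatorname{dist}(x,E)/3>0$. Any $Q\in\mathcal Q$ that meets $B(x,r)$ also meets $E$, so $|Q|\ge2r$. By (4), $F\cap B(x,r)$ lies in a single $Q$. This $Q$ is closed, so $x\in Q\subset F$.

**Proof of (a).** Let $B=B(x,r)$. By (4), at most one $Q\in\mathcal Q$ with $|Q|\ge2r$ meets $B$. It lies in a member of $\mathcal S$, so by (1) it contributes at most $C(2r)^k$ to $\mu(F\cap B)$. The same bound holds for $E$.

The other members of $\mathcal Q$ that meet $B$ are disjoint and lie in $B(x,3r)$. Summing (3) over them gives
$$
\sum\mu(Q)\le K\sum\mu(Q\cap E)\le K\mu(E\cap B(x,3r))\le KC(6r)^k .
$$
(This is the familiar argument that sparse families are Carleson; see [LN].) Each of the three contributions is at most $36^kC^2\theta^{-1}r^k$, which proves (a).

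**Proof of (b).** Put $\varepsilon=C^{-2/k}/10$ and $\lambda=\delta\varepsilon/6<1$.

*Claim. If $x\in F$ and $0<r<|E|$, then $B(x,3r)$ meets some $Q\in\mathcal Q$ with $|Q|>\lambda r$.*

This is clear if $x$ lies in a member of $\mathcal Q$ of diameter greater than $r$. Otherwise, since every member of $\mathcal Q$ meets $E$, there is $x'\in E$ with $d(x,x')\le r$. Put $s=\varepsilon r$. Then
$$
\mu(E\cap B(o,9s))\le C(9s)^k<r^k/C\le\mu(E\cap B(x',r)),
$$
so some $z\in E\cap B(x',r)$ has $d(z,o)\ge9s$. Thus $P=P(z,s)$ is defined. Take $Q\in\mathcal Q$ as in (ii). By (2),
$$
|Q|>\delta s/6=\lambda r,\qquad \operatorname{dist}(z,Q)\le3s+\operatorname{dist}(P,Q)\le9s<r .
$$
Since $d(x,z)<2r$, the claim follows.

Every $Q\in\mathcal Q$ meets $E$, so $|Q|\le\operatorname{dist}(o,Q)\le|E|$ and $|F|\le3|E|$. Given $x\in F$ and $0<R<|F|$, we may therefore apply the claim with $r=R/4$. It gives $Q\in\mathcal Q$ with $|Q|>\lambda r$ and a point $y\in Q\cap B(x,3r)$. Since $Q$ is $\frac16$-thick, the set
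$$
Q\cap B(y,\lambda r)\subset F\cap B(x,R)
$$
contains a patch of radius at least $\lambda r/6=\delta\varepsilon R/144=cR$. This proves (b), and with it Theorems 2 and 1. ∎

## 5. Normalizations

*Regularity.* We require the upper bound at all radii. For bounded $E$, the radii $r\ge|E|$ add only the condition $\mu(E)\le C|E|^k$. The definition in [KS] mentions only $r<|E|$, but that paper works with the same convention as ours: its proof of Lemma 3.4(ii), for example, invokes the upper bound for all radii.

*Big pieces.* In [KS] the condition reads $\mu(E\cap G\cap B(x,R))\ge\theta\,\mu(E\cap B(x,R))$, for all $R>0$. For $C$-regular $E$, this implies our condition with constant $\theta/C$. Conversely, our condition implies this one with constant $2^{-k}\theta/C$. For $R<|E|$, use upper regularity. For $R\ge|E|$, apply our condition with $r=|E|/2$ and use $\mu(E)\le C|E|^k$.

## References

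[AS] J. Azzam and R. Schul, *Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps*, Geom. Funct. Anal. 22 (2012). arXiv:1105.4198.

[BHHLN] S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna García and K. Nyström, *Coronizations and big pieces in metric spaces*, Ann. Inst. Fourier 72 (2022). arXiv:2008.11544.

[DS1] G. David and S. Semmes, *Singular integrals and rectifiable sets in $\mathbb R^n$: Beyond Lipschitz graphs*, Astérisque 193 (1991).

[DS2] G. David and S. Semmes, *Analysis of and on Uniformly Rectifiable Sets*, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[KS] J. Krandel and R. Schul, *Iterating the Big-Pieces operator and larger sets*, arXiv:2108.01581 (2021).

[LN] A. K. Lerner and F. Nazarov, *Intuitive dyadic calculus: the basics*, Expo. Math. 37 (2019).

Statement numbers in [BHHLN] and [KS] refer to the arXiv versions.
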